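\documentclass[reqno,11pt]{amsart}

\makeatletter
\def\th@plain{\slshape}
\makeatother

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\m}{^{-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Winner stays on]{Winner stays on:\\ a short proof that there is only one Farey map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panti proved that, in each dimension and up to symmetry, exactly three pairs of nonnegative unimodular matrices split the standard simplex in two and generate a topologically contractive Iterated Function System, and that only one of them, the Farey--M\"onkemeyer pair, yields a continuous map. We give a short proof of this theorem. Reading a product of the two matrices as a tournament, we show that contractivity forces the waiting players to form a queue and the winner of each game to stay at the table. The same picture proves that the three pairs are contractive. The only outside result we need is the Perron--Frobenius theorem.
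\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 11J70, 37M25}

\maketitle

\section{Introduction and Preliminaries}\label{sec:intro}

Fix $n\ge1$, let $e_0,\ldots,e_n$ be the canonical basis of $\Rbb^{n+1}$, and write $\Delta$ for its convex hull. A nonnegative matrix $A\in\GL_{n+1}\Zbb$ acts on $\Delta$ by $x\mapsto Ax/\norm{Ax}_1$, and the image $A[\Delta]$ is the simplex whose vertices are the normalized columns of $A$. For two such matrices $A_0,A_1$ and a word $w=a_0\ldots a_{t-1}$ over $\set{0,1}$ we put $A_w=A_{a_0}\cdots A_{a_{t-1}}$ and $\Delta_w=A_w[\Delta]$.

We call $(A_0,A_1)$ a \emph{splitting pair} if $\Delta_0$ and $\Delta_1$ cover $\Delta$ and have disjoint interiors. Such a pair defines a continued fraction algorithm, whose \emph{Gauss-type map} $G:\Delta\to\Delta$ acts as $A_0\m$ on $\Delta_0$ and as $A_1\m$ elsewhere. Two pairs are \emph{equivalent} if they differ by simultaneous conjugation by a permutation matrix, possibly followed by an exchange of the two matrices.

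\begin{definition}
A splitting pair is (\emph{topologically}) \emph{contractive} if, for each infinite sequence $a_0a_1\ldots$, the nested simplexes $\Delta_{a_0\ldots a_{t-1}}$ have exactly one point in common.
\end{definition}

Panti~\cite{panti26} discovered that the contractive pairs fall into three equivalence classes, whatever the dimension; see Theorem~\ref{thm:main} below. His proof, the only one we know of, draws on the Protasov--Voynov theory of matrix semigroups with constant spectral radius~\cite{protasov-voynov17}. It then examines the incidence graphs of $A_0$ and $A_1$ case by case, according to whether each matrix is parabolic or hyperbolic, and according to the ways in which one graph may backtrack along the other.

We replace both parts by short direct arguments. The semigroup theory becomes unnecessary once we pass to powers with positive diagonal, because a large eigenvalue can then be read off from who beats whom in a tournament (Lemmas~\ref{lem:tool} and~\ref{lem:fork}). The backtracks disappear once we order the coordinates for both matrices at the same time (Lemma~\ref{lem:order}). After this, one statement is left to prove, namely that the winner of a game also plays the next one (Lemma~\ref{lem:stay}).

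\begin{remark}
Several ingredients are borrowed; numbered references to~\cite{panti26} follow its arXiv version.
\begin{enumerate}
\item From~\cite{panti26} we keep the idea of playing a fixed vertex against an eigenvalue greater than~$1$, and the reduction of the contractivity of three pairs to that of one. Our relation ``leads to'' is reachability in Panti's incomplete graph, and Lemma~\ref{lem:fork} is a form of his Lemma~3.3(ii), with a different proof. The exceptional pair~\eqref{eq:exc}, and the two words that exclude it, also occur in his argument.
\item Winners and losers are standard in Rauzy induction; see Kerckhoff~\cite{kerckhoff85} and, for multidimensional continued fractions, Fougeron~\cite{fougeron20}.
\item Lemma~\ref{lem:monk} is due to M\"onkemeyer, and is quoted in~\cite{panti26}. We prove it only to keep the paper self-contained, using the classical argument that a stochastic matrix with a positive row is a contraction. A related scrambling property of the same matrices is proved in~\cite[\S2]{panti08}.
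\end{enumerate}
\end{remark}

We use the Perron--Frobenius theorem in the following form~\cite[Chapter~III]{gantmacher59}: \emph{the spectral radius of a nonnegative square matrix is an eigenvalue, and it has a nonnegative eigenvector}.

We end the preliminaries with a normal form, which is stated without proof in~\cite[\S2]{panti26}.

\begin{lemma}\label{lem:normal}
Up to equivalence, every splitting pair is given by two permutations $\sigma_0,\sigma_1$ of $\set{0,\ldots,n}$ through
\begin{equation}\label{eq:normal}
A_ae_{\sigma_a(i)}=
\begin{cases}
e_0+e_1,&\text{if $i=1-a$;}\\
e_i,&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Separating the two simplexes by a hyperplane, we get $\Delta_0=\Delta\cap\set{\varphi\ge0}$ and $\Delta_1=\Delta\cap\set{\varphi\le0}$ for a linear form $\varphi$. Say that $\varphi$ is positive at $p\ge1$ vertices of $\Delta$ and negative at $q\ge1$. Then $\Delta_0$ has $n+1-q+pq$ vertices, so $p=1$; symmetrically $q=1$. Hence only one edge is cut, and we may take it to be the one joining $e_0\in\Delta_0$ to $e_1\in\Delta_1$. The columns of $A_a$ are primitive integer vectors, so they are the $e_i$ with $i\ne1-a$, together with the primitive vector $\alpha_0e_0+\alpha_1e_1$ in the direction of the cutting point. Finally, $\alpha_{1-a}=\abs{\det A_a}=1$ for $a=0,1$.
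\end{proof}

\section{Two symbols as a tournament}\label{sec:tournament}

From now on our pairs have the form~\eqref{eq:normal}. Let $F$ be the permutation matrix that swaps $e_0$ and $e_1$. The form~\eqref{eq:normal} is preserved when we renumber the indices $2,\ldots,n$, and when we replace $(A_0,A_1)$ by $(FA_1F,FA_0F)$, which interchanges the roles of $0$ and $1$.

Picture $n+1$ \emph{seats}, of which $0,1$ form the \emph{table} and $2,\ldots,n$ the \emph{bench}, and $n+1$ \emph{players}. Player $p$ starts in seat $p$, holding the vector $e_p$. A letter $a\in\set{0,1}$ stands for the following \emph{game}:
\begin{itemize}
\item the player in seat $a$ beats the player in seat $1-a$;
\item the loser adds the winner's vector to its own;
\item for every $i$, the player in seat $i$ moves to seat $\sigma_a(i)$.
\end{itemize}
By~\eqref{eq:normal}, this is what right multiplication by $A_a$ does to the columns of a matrix. Thus, \emph{after the games of a word $w$ have been played from left to right, the vector held in seat $j$ is column $j$ of $A_w$}.

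\begin{example}\label{ex:monk}
The \emph{M\"onkemeyer matrices}, listed by columns, are
\[
M_a=(e_a,\ e_2,\ \ldots,\ e_n,\ e_0+e_1),\qquad a=0,1.
\]
Their tournament follows the rule ``winner stays on'': the winner takes seat~$0$, the loser goes to seat~$n$, and everybody on the bench advances by one place. Replacing $M_a$ by $M_aF$ only swaps the two seats at the table after game~$a$.
\end{example}

The pair $(M_0,M_1)$ goes back to M\"onkemeyer~\cite{monkemeyer54}, and gives the Farey map when $n=1$; for its relation to Selmer's algorithm see~\cite[\S1]{panti08}. Its contractivity is~\cite[Satz~10]{monkemeyer54}; see also~\cite[Lemma~19]{schweiger00}. Here is the result we are going to prove.

\begin{theorem}[{Panti~\cite[Theorem~2.1]{panti26}}]\label{thm:main}
For each $n\ge1$ there are exactly three equivalence classes of contractive splitting pairs, with the following representatives.
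\begin{enumerate}
\item The pair $(M_0,M_1)$. Its map $G$ is continuous. For odd $n$ it preserves orientation on $\Delta_0$ and reverses it on $\Delta_1$, and for even $n$ it does the opposite. The two behaviors are interchanged for the equivalent pair $(FM_1F,FM_0F)$.
\item The pair $(M_0,M_1F)$. Its map $G$ is discontinuous, preserves orientation for odd $n$, and reverses it for even $n$.
\item The pair $(M_0F,M_1)$. Its map $G$ is discontinuous, reverses orientation for odd $n$, and preserves it for even $n$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first check the stated properties of the three pairs. Note that $FM_a=M_{1-a}$; in particular $(FM_1F,FM_0F)=(M_0F,M_1F)$. The projective map given by $A$ preserves orientation exactly when $\det A>0$. We have $\det M_1=(-1)^n=-\det M_0$ and $\det F=-1$, which gives all assertions on orientation. It also shows that the three pairs are inequivalent, since $\set{\det A_0,\det A_1}$ is an invariant.

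The map $G$ is continuous exactly when its branches agree on $\Delta\cap\set{x_0=x_1}$. In Case~(1) they do, because
\[
M_a\m x=(x_a-x_{1-a},\,x_2,\ldots,x_n,\,x_{1-a}).
\]
In Cases~(2) and~(3) they send the barycenter of $\Delta$ to two different points, proportional to $(0,1,1,\ldots,1)$ and $(1,0,1,\ldots,1)$.

Next comes contractivity. In a product of $t$ factors of the form $M_a$ or $M_aF$, the rule $FM_a=M_{1-a}$ lets us move every $F$ to the right end, where it does not affect the image of $\Delta$. So the following lemma covers all three pairs.

\begin{lemma}[M\"onkemeyer]\label{lem:monk}
For the pair $(M_0,M_1)$, the largest diameter of a simplex $\Delta_w$ with $\abs{w}=t$ tends to $0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Put $k=n^2(n+1)$. We claim that $M_u$ has a positive row whenever $\abs{u}=k$. Consider a round of $n$ consecutive games, and let $c$ win the last one. A loser sits out the next $n-1$ games, so every player other than $c$ loses exactly once in the round, either to $c$ or to a player who loses later. Choose a coordinate $i$ in which the vector of $c$ is positive at the start of the round. If some players have $i$th coordinate zero at that time, the last of them to lose is beaten by a player whose $i$th coordinate is positive. Hence, until a positive row appears, each round removes a zero from the matrix. No zero is ever created and the identity has $n(n+1)$ zeros, so the claim follows.

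Now let $\abs{w}=t$, and let $l_0,\ldots,l_n$ be the column sums of $M_w$. A further letter $a$ turns them into $l_a,l_2,\ldots,l_n,l_0+l_1$. By induction on $t$ we get
\[
l_0\le l_1\le\cdots\le l_n\le l_0+l_1
\qquad\text{and}\qquad l_n/l_0\le t+1.
\]
Let $\abs{u}=k$, and let row $i$ of $B=M_u$ be positive; the column sums of $B$ are at most $2^k$. Write $v_0,\ldots,v_n$ for the vertices of $\Delta_w$, in the order of the columns. The $j$th vertex of $\Delta_{wu}$ is a convex combination of them, in which $v_i$ has coefficient
\[
\frac{l_iB_{ij}}{\sum_h l_hB_{hj}}\ge\frac{l_0}{2^k\,l_n}\ge\frac{1}{2^k(t+1)}=:\varepsilon_t.
\]
Therefore $\Delta_{wu}\subseteq\varepsilon_tv_i+(1-\varepsilon_t)\Delta_w$, and $\diam\Delta_{wu}\le(1-\varepsilon_t)\diam\Delta_w$. Since $\varepsilon_0+\varepsilon_k+\varepsilon_{2k}+\cdots=\infty$, the lemma is proved.
\end{proof}

As $(M_0F,M_1F)$ is equivalent to $(M_0,M_1)$, what remains of the theorem is the following.

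\begin{claim}\label{claim}
Every contractive splitting pair is equivalent to one in which $A_a\in\set{M_a,M_aF}$ for $a=0,1$.
\end{claim}

For $n=1$ this is just~\eqref{eq:normal}, so let $n\ge2$ and fix a contractive pair. Call a nonempty word \emph{closed} if it returns all players to their starting seats; every nonempty word has a closed power. Given a word, call a set of players \emph{autonomous} if its members lose only to its members. Contractivity enters the proof through the next lemma alone.

\begin{lemma}\label{lem:tool}
In the tournament of a closed word $w$:
\begin{itemize}
\item[(i)] any two nonempty autonomous sets intersect;
\item[(ii)] if some player is unbeaten, then there is no nonempty set $T$ of players each of whom is beaten by a member of $T$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $w$ is closed, column $q$ of $A_w$ is the final vector of player $q$. Let $z$ be the only point of $\bigcap_tA_w^t[\Delta]$.

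(i) The members of a nonempty autonomous set $S$ always hold vectors supported on $S$. Thus $A_w$ maps the face spanned by $\set{e_p:p\in S}$ into itself, and by compactness this face contains $z$. Disjoint sets span disjoint faces.

(ii) An unbeaten player $c$ gives $A_we_c=e_c$, so $z=e_c$. Suppose that $T$ exists, and let $y$ be its indicator row vector. The diagonal entries of $A_w$ are at least $1$, and so is the entry in row $p$ and column $q$ whenever $p$ beats $q$. Hence $yA_w\ge2y$, and $A_w$ has spectral radius at least~$2$. A nonnegative eigenvector for this eigenvalue gives a fixed point of $A_w$ in $\Delta$ other than $e_c$. That point lies in every $A_w^t[\Delta]$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:order}
The bench can be renumbered so that
\begin{equation}\label{eq:order}
\sigma_a(i)<i\qquad\text{for all $i\ge2$ and $a=0,1$.}
\end{equation}
With this numbering, $\sigma_a(a)\in\set{0,1}$ implies $A_a\in\set{M_a,M_aF}$.
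\end{lemma}
\begin{proof}
Suppose that the arrows $i\to\sigma_0(i)$ and $i\to\sigma_1(i)$ contain a directed cycle within the bench. The cycle spells a word that brings some player back to its seat without ever playing. For a closed power of this word, that player and the set of all the others are both autonomous, against Lemma~\ref{lem:tool}(i). So there is no such cycle, and we can number the bench so that all arrows leaving its seats point downwards.

If $\sigma_a(a)$ is a seat at the table, then~\eqref{eq:order} and injectivity force, one after the other, $\sigma_a(2)$ to be the other seat at the table, $\sigma_a(i)=i-1$ for $i=3,\ldots,n$, and $\sigma_a(1-a)=n$. This is the rule of $M_a$ or of $M_aF$.
\end{proof}

We assume~\eqref{eq:order} from now on. Say that seat $i$ \emph{leads to} seat $j$ if some word, possibly empty, takes player $i$ to seat $j$ unbeaten. This relation is reflexive and transitive. Seat $a\in\set{0,1}$ leads to $\sigma_a(a)$, and a bench seat $i$ leads to both $\sigma_0(i)$ and $\sigma_1(i)$.

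\begin{lemma}\label{lem:fork}
If $i$ is a bench seat, then $\sigma_0(i)$ and $\sigma_1(i)$ do not both lead to $i$.
\end{lemma}
\begin{proof}
Otherwise there are words $u$, starting with $0$, and $v$, starting with $1$, each of which returns player $i$ to its seat unbeaten. Passing to powers, we may assume that both are closed. In the closed word $uv$ player $i$ is unbeaten, player~$0$ beats player~$1$ in the first game of $u$, and player~$1$ beats player~$0$ in the first game of $v$. This contradicts Lemma~\ref{lem:tool}(ii) with $T=\set{0,1}$.
\end{proof}

\begin{lemma}\label{lem:stay}
The winner stays at the table: $\sigma_a(a)\in\set{0,1}$ for $a=0,1$.
\end{lemma}
\begin{proof}
Interchanging the roles of $0$ and $1$ preserves~\eqref{eq:order}, so it is enough to rule out that $h=\sigma_0(0)$ is a bench seat. Suppose that it is.

Choose a seat for which the set $U$ of seats it leads to is as small as possible. Then every seat of $U$ leads to all seats of $U$ and to no others. By Lemma~\ref{lem:fork}, $U$ contains no bench seat; nor does it contain $0$, which leads to $h$. Thus $U=\set{1}$, so $\sigma_1(1)=1$. By Lemma~\ref{lem:order}, $\sigma_1$ is the cycle $(n,n-1,\ldots,2,0)$. In particular $h$ leads to $2$, and every seat other than $1$ leads to~$0$.

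Let $j\in\set{h,2}$. Seat $0$ leads to $j$, hence so does every seat other than $1$, including $\sigma_1(j)$. Lemma~\ref{lem:fork} then forces $\sigma_0(j)=1$. It follows that $h=2$, so that $\sigma_0(0)=2$ and $\sigma_0(2)=1$. The other values of $\sigma_0$ are determined by~\eqref{eq:order} and injectivity, and in cycle notation we have
\begin{equation}\label{eq:exc}
\sigma_0=(n,n-1,\ldots,3,0,2,1),\qquad\sigma_1=(n,n-1,\ldots,2,0),
\end{equation}
where $\sigma_0=(0,2,1)$ if $n=2$.

If $n$ is odd, color the $n+1$ seats alternately black and white along the cycle $\sigma_0$. The seats at the table have the same color, and game $0$ changes the color of every player's seat. So, in a closed power of the word $0$, players who start on different colors never meet. This contradicts Lemma~\ref{lem:tool}(i).

If $n$ is even, play a closed power of $01$. In each repetition of $01$, player $0$ wins the first game, watches the second from seat~$2$, and returns to seat~$0$; so it is unbeaten. The other players move by the single $n$-cycle
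\[
\sigma_1\circ\sigma_0=(n,n-2,\ldots,2,1,n-1,n-3,\ldots,3),
\]
which reads $(2,1)$ if $n=2$. Hence each of them, in turn, loses the second game of a repetition, to an opponent other than player~$0$. This contradicts Lemma~\ref{lem:tool}(ii) with $T=\set{1,\ldots,n}$.
\end{proof}

Lemmas~\ref{lem:order} and~\ref{lem:stay} together give Claim~\ref{claim}, and with it Theorem~\ref{thm:main}.

\begin{thebibliography}{9}

\bibitem{fougeron20}
C.~Fougeron,
\emph{Dynamical properties of simplicial systems and continued fraction algorithms},
arXiv:2001.01367.

\bibitem{gantmacher59}
F.~R. Gantmacher,
\emph{Applications of the theory of matrices},
Interscience, New York, 1959.

\bibitem{kerckhoff85}
S.~P. Kerckhoff,
\emph{Simplicial systems for interval exchange maps and measured foliations},
Ergodic Theory Dynam. Systems \textbf{5} (1985), 257--271.

\bibitem{monkemeyer54}
R.~M\"onkemeyer,
\emph{\"Uber Fareynetze in $n$ Dimensionen},
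Math. Nachr. \textbf{11} (1954), 321--344.

\bibitem{panti08}
G.~Panti,
\emph{Multidimensional continued fractions and a Minkowski function},
Monatsh. Math. \textbf{154} (2008), 247--264.

\bibitem{panti26}
G.~Panti,
\emph{There is only one Farey map},
Ann. Mat. Pura Appl. (2026), doi:10.1007/s10231-026-01693-1; arXiv:2506.02984.

\bibitem{protasov-voynov17}
V.~Yu. Protasov and A.~S. Voynov,
\emph{Matrix semigroups with constant spectral radius},
Linear Algebra Appl. \textbf{513} (2017), 376--408.

\bibitem{schweiger00}
F.~Schweiger,
\emph{Multidimensional continued fractions},
Oxford University Press, Oxford, 2000.

\end{thebibliography}

\end{document}
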